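\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of the PTAS for Triangle-Free 2-Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A triangle-free 2-matching is a set of edges that meets every node at most twice and contains no cycle of length three. Bosch-Calvo, Grandoni and Jabal Ameli proved that local search along augmenting trails with at most $2/\eps$ edges finds one whose size is at least $1-\eps$ times the maximum.

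We prove this theorem in about a page, with no induction and no classification of triangles. If the optimum is chosen as close as possible to the current solution, then each edge on which they differ lies in at most two triangles of their union. The edge can therefore send these triangles to different endpoints, and these independent choices produce the augmenting trails.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes. A set $M\subseteq E$ is a \emph{2-matching} if no node is incident to more than two of its edges. It is \emph{triangle-free} if it contains no cycle of length three. The triangle-free 2-matching problem asks for a largest set with both properties.

Hartvigsen \cite{H84,H24} solved this problem in polynomial time, and Paluch \cite{P23} gave a second exact algorithm. Both algorithms are intricate. Bosch-Calvo, Grandoni and Jabal Ameli \cite{BGJ} showed that a plain local search comes arbitrarily close to the optimum.

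\begin{theorem}[\cite{BGJ}]\label{thm:main}
Triangle-free 2-matching admits a PTAS. More precisely, for every $\eps\in(0,1]$, the algorithm in Figure~\ref{alg:ptas} runs in time $n^{O(1/\eps)}$ and returns a triangle-free 2-matching of size at least $1-\eps$ times the maximum.
\end{theorem}

The proof in \cite{BGJ} is a long case analysis, and simpler ones have appeared since \cite{KN25,P23,NT26}. We give a still simpler, self-contained proof, for the same algorithm and with the same parameters. Section~\ref{sec:overview} reduces the theorem to two short lemmas and compares our argument with the earlier ones.

\subsection{Related Work}

Kobayashi and Noguchi \cite{KN25} derived Theorem~\ref{thm:main} from a decomposition theorem: the symmetric difference of two triangle-free 2-matchings splits into alternating trails, each of which can be applied to either of the two. Paluch \cite{P23} gives a decomposition of this kind with additional properties. Bosch-Calvo, Grandoni, Kobayashi and Noguchi \cite{BGKN} obtained a PTAS for the weighted problem, for which exact algorithms are known only in special cases (see, e.g., \cite{K22}). Our two lemmas also yield the decomposition theorem of \cite{KN25} and a PTAS for the weighted problem. We show this in Appendix~\ref{sec:appendix}, which is not needed for Theorem~\ref{thm:main}.

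One may also forbid all cycles of length at most $k$. For $k\ge5$ this is NP-hard, by a proof of Papadimitriou reported in \cite{CP80}. For $k=4$ the complexity is open, but Noguchi and Terao \cite{NT26} recently gave a PTAS. It allows any list of forbidden triangles and squares, so it gives another PTAS for our problem, with running time $n^{2^{O(1/\eps)}}$.

Much of the current interest in the problem comes from network design. Triangle-free 2-matchings provide the starting solution in approximation algorithms for the smallest 2-edge-connected \cite{KN23,B25} and 2-vertex-connected \cite{KN26} spanning subgraph, and a PTAS suffices for that purpose.

\section{Preliminaries and Notation}

We write $X\sd Y$ for the symmetric difference of $X$ and $Y$. A \emph{trail} is a walk that may repeat nodes but not edges. Trails and triangles are identified with their edge sets. Let $A$ be a triangle-free 2-matching. A trail $P$ is \emph{alternating} if its edges are alternately in and out of $A$. An alternating trail is \emph{augmenting} for $A$ if $A\sd P$ is a triangle-free 2-matching with $|A|+1$ edges.

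\paragraph{Colors.} Throughout, $A$ and $B$ denote two triangle-free 2-matchings of $G$. The edges of $A\setminus B$ are \emph{red} and those of $B\setminus A$ are \emph{blue}. Both kinds are called \emph{colored}, while the edges of $A\cap B$ are \emph{uncolored}. A triangle of $A\cup B$ lies neither in $A$ nor in $B$, so \emph{it has both a red and a blue edge}.

\section{Overview of Our Approach}\label{sec:overview}

\begin{figure}[ht]
\begin{algorithmic}[1]
\State Start with $\APX=\emptyset$.
\While{some trail $P$ with $|P|\le 2/\eps$ is augmenting for $\APX$}
\State Replace $\APX$ by $\APX\sd P$.
\EndWhile
\State Output $\APX$.
\end{algorithmic}
\caption{The local search of \cite{BGJ}.}\label{alg:ptas}
\end{figure}

All the difficulty lies in the following statement. Its last sentence is the key lemma of \cite{BGJ}. The trails built there can be applied one at a time, whereas ours can also be applied in any combination.

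\begin{lemma}\label{lem:trails}
Let $A$ be a triangle-free 2-matching. Among the maximum triangle-free 2-matchings, let $B$ be one with $|A\cap B|$ largest. Then $A\sd B$ can be partitioned into alternating trails so that $A\sd Q$ is a triangle-free 2-matching for every union $Q$ of these trails. In particular, $A\sd B$ contains $|B|-|A|$ edge-disjoint augmenting trails for $A$.
\end{lemma}

The theorem follows by averaging, as in \cite{BGJ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A 2-matching has at most $n$ edges, so there are at most $n$ augmentations. Each search for a trail takes time $n^{O(1/\eps)}$ by enumeration. Let $A$ be the output and take $B$ as in Lemma~\ref{lem:trails}. If $|A|<(1-\eps)|B|$, then there are more than $\eps|B|$ edge-disjoint augmenting trails, with at most $|A|+|B|\le2|B|$ edges in total. One of them has fewer than $2/\eps$ edges, so the algorithm would not have stopped.
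\end{proof}

To prove Lemma~\ref{lem:trails} we do not grow trails. We only specify, at each node, which edge continues which. This is a classical way to describe alternating trails (see, e.g., \cite{K68}).

\begin{definition}
A \emph{link at} a node $v$ is a pair of edges incident to $v$, one red and one blue. A \emph{linking} is a set of links in which no two links at the same node share an edge. Two edges are \emph{linked} if they form one of its links.
\end{definition}

In a linking, a colored edge has at most one partner at each endpoint. Starting from any colored edge, follow the partners in both directions until they run out or close up into a cycle. This partitions $A\sd B$ into alternating trails, with linked edges on the same trail.

We want every triangle of $A\cup B$ to contain two linked edges. The only possible obstacle turns out to be a colored edge that lies in three triangles. The first lemma (proved in Section~\ref{sec:swap}) removes this obstacle, and the second (proved in Section~\ref{sec:link}) finds the linking.

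\begin{lemma}[Swap]\label{lem:swap}
Suppose that a colored edge $vw$ lies in three triangles of $A\cup B$. Then there is an alternating 4-cycle $C\subseteq A\sd B$ such that exchanging the nodes $v$ and $w$ maps $A$ to $A\sd C$ and $B$ to $B\sd C$. In particular, both sets are triangle-free 2-matchings.
\end{lemma}

\begin{lemma}[Linking]\label{lem:link}
Suppose that every colored edge lies in at most two triangles of $A\cup B$. Then there is a linking such that every $M\subseteq A\cup B$ with no two linked edges is a triangle-free 2-matching.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trails}]
No colored edge lies in three triangles of $A\cup B$. Otherwise Lemma~\ref{lem:swap} would give a triangle-free 2-matching $B\sd C$ of the same size as $B$ that shares two more edges with $A$.

So we may take the linking of Lemma~\ref{lem:link} and the trails that it defines. A union $Q$ of these trails contains both edges of a link or neither. Hence $A\sd Q$ contains exactly one of the two, and it is a triangle-free 2-matching by Lemma~\ref{lem:link}.

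On each trail, the number of blue edges minus the number of red edges is at most $1$. These differences add up to $|B|-|A|$. So at least $|B|-|A|$ trails have difference $1$, and they are augmenting.
\end{proof}

\paragraph{Comparison with earlier proofs.}
The algorithm and the choice of $B$ come from \cite{BGJ}, where the trails are grown in small pieces under several invariants and tie-breaking rules. The proof in \cite{KN25} is an induction on a list of forbidden triangles. Depending on the case, it contracts an edge, adds a loop or adds an edge, and then lifts the trails back. The proof in \cite{NT26} performs rounds of far-apart exchanges, bounds their number by a potential, and traces an improvement back through the rounds. The improvement found has size $2^{O(1/\eps)}$. These last two proofs also cover prescribed lists of forbidden triangles, which we do not treat.

The closest argument is Paluch's \cite[Section~3]{P23}. The aim of making two edges of every triangle consecutive on a trail is hers, and so is the observation that certain five-node subgraphs prevent it. She removes alternating 4-cycles from dense subgraphs (such cycles are also split off in \cite{KN25}). She then extends trails edge by edge under two rules, avoiding the configurations in which the rules would conflict. What is new here is the single condition ``at most two triangles per colored edge'', together with a choice of links that cannot produce a conflict under this condition.

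\section{Proof of Lemma~\ref{lem:swap}}\label{sec:swap}

\begin{proof}
By symmetry, let $vw$ be red. In $A\cup B$, the nodes $v$ and $w$ are adjacent and have three common neighbors. Since $A$ and $B$ are 2-matchings, each of $v,w$ has exactly two red and two blue edges, and no further neighbor.

Let $vt$ and $wp$ be the red edges at $v$ and $w$ other than $vw$. Then $t\ne p$, because $A$ is triangle-free. If $q$ is the third common neighbor, the blue edges at $v$ and $w$ are $vp,vq,wt,wq$ (see Figure~\ref{fig:swap}). Let $C$ be the alternating cycle $vt,tw,wp,pv$. Exchanging $v$ and $w$ interchanges the red and the blue edges of $C$, interchanges the two blue edges $vq$ and $wq$, and fixes all other edges of $A\cup B$. So it maps $A$ to $A\sd C$ and $B$ to $B\sd C$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[nd/.style={circle,draw,inner sep=0pt,minimum size=15pt},
  re/.style={red,very thick}, bl/.style={blue,very thick,dashed}]
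\node[nd] (v) at (-1.6,0) {$v$};
\node[nd] (w) at (1.6,0) {$w$};
\node[nd] (t) at (0,0.8) {$t$};
\node[nd] (p) at (0,-0.8) {$p$};
\node[nd] (q) at (0,1.8) {$q$};
\draw[re] (v)--(w);
\draw[re] (v)--(t);
\draw[re] (w)--(p);
\draw[bl] (v)--(p);
\draw[bl] (w)--(t);
\draw[bl] (v)--(q);
\draw[bl] (w)--(q);
\end{tikzpicture}
\caption{The edges at $v$ and $w$ in Lemma~\ref{lem:swap}. Red edges are solid and blue edges are dashed.}\label{fig:swap}
\end{figure}

\section{Proof of Lemma~\ref{lem:link}}\label{sec:link}

\begin{proof}
All triangles in this proof are triangles of $A\cup B$. Call a node of a triangle $T$ a \emph{corner} of $T$ if the two edges of $T$ at that node are one red and one blue.

\medskip\noindent\textbf{Each edge chooses corners.} Let $e$ be a colored edge, say red.
\begin{itemize}\itemsep0pt
\item Every triangle containing $e$ has a corner at some endpoint of $e$. Indeed, the triangle has a blue edge, and this edge meets $e$.
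\item If $e$ lies in two triangles, then each endpoint of $e$ is a corner of at least one of them. Otherwise the three edges of these triangles at that endpoint would all belong to $A$.
\end{itemize}
Since $e$ lies in at most two triangles, it follows that we can assign to each triangle $T\ni e$ an endpoint $\varphi(e,T)$ of $e$ that is a corner of $T$, with \emph{different triangles receiving different endpoints}. Do this independently for every colored edge.

\medskip\noindent\textbf{In each triangle two choices agree.} A triangle $T$ has three edges and contains both colors, so some edge $e$ is the only one of its color in $T$. Let $v=\varphi(e,T)$, and let $f$ be the other edge of $T$ at $v$. Then $f$ has the opposite color. At the corner $\varphi(f,T)$, the edge $f$ meets an edge of $T$ with the color of $e$, and this can only be $e$. Hence $\varphi(f,T)=v$ as well. Select the link $\{e,f\}$ for $T$.

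The selected links form a linking. Indeed, if the links selected for $T$ and $T'$ are at the same node $v$ and share an edge $g$, then $\varphi(g,T)=v=\varphi(g,T')$, so $T=T'$. Extend this linking to a maximal one.

\medskip\noindent\textbf{Feasibility.} Let $M\subseteq A\cup B$ have no two linked edges. Every triangle contains two linked edges, so $M$ is triangle-free. Now fix a node $v$. By maximality, the colored edges at $v$ that belong to no link at $v$ all have the same color, say red. Then $A$ contains one edge of each link at $v$ and all the remaining edges of $A\cup B$ at $v$. Since $M$ contains at most one edge of each link, its degree at $v$ is at most that of $A$, and hence at most $2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{B25} M.~Bosch-Calvo, M.~Garg, F.~Grandoni, F.~Hommelsheim, A.~Jabal Ameli, and A.~Lindermayr. A 5/4-approximation for two-edge connectivity. In \emph{STOC}, pages 653--664, 2025.

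\bibitem{BGJ} M.~Bosch-Calvo, F.~Grandoni, and A.~Jabal Ameli. A PTAS for triangle-free 2-matching. arXiv:2311.11869, 2023. Journal version in \emph{Mathematical Programming}, 2026.

\bibitem{BGKN} M.~Bosch-Calvo, F.~Grandoni, Y.~Kobayashi, and T.~Noguchi. A PTAS for weighted triangle-free 2-matching. arXiv:2603.09144, 2026.

\bibitem{CP80} G.~Cornu\'ejols and W.~Pulleyblank. A matching problem with side conditions. \emph{Discrete Mathematics}, 29(2):135--159, 1980.

\bibitem{H84} D.~Hartvigsen. \emph{Extensions of Matching Theory}. PhD thesis, Carnegie Mellon University, 1984.

\bibitem{H24} D.~Hartvigsen. Finding triangle-free 2-factors in general graphs. \emph{Journal of Graph Theory}, 106(3):581--662, 2024.

\bibitem{K22} Y.~Kobayashi. Weighted triangle-free 2-matching problem with edge-disjoint forbidden triangles. \emph{Mathematical Programming}, 192:675--702, 2022.

\bibitem{KN23} Y.~Kobayashi and T.~Noguchi. An approximation algorithm for two-edge-connected subgraph problem via triangle-free two-edge-cover. In \emph{ISAAC}, pages 49:1--49:10, 2023.

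\bibitem{KN25} Y.~Kobayashi and T.~Noguchi. Validating a PTAS for triangle-free 2-matching via a simple decomposition theorem. In \emph{SOSA}, pages 281--289, 2025. arXiv:2410.17508.

\bibitem{KN26} Y.~Kobayashi and T.~Noguchi. An approximation algorithm for 2-vertex-connectivity via cycle-restricted 2-edge-covers. In \emph{ESA}, LIPIcs 388, article 93, 2026.

\bibitem{K68} A.~Kotzig. Moves without forbidden transitions in a graph. \emph{Matematick\'y \v{c}asopis}, 18(1):76--80, 1968.

\bibitem{NT26} T.~Noguchi and T.~Terao. A simple PTAS for square-free 2-matching. arXiv:2612.02081, 2026.

\bibitem{P23} K.~Paluch. Triangle-free 2-matchings. arXiv:2311.13590, 2023 (revised version).

\end{thebibliography}

\appendix

\section{Two Further Consequences}\label{sec:appendix}

First, the special choice of $B$ in Lemma~\ref{lem:trails} can be dropped. This gives \cite[Theorem~1]{KN25}, strengthened from single trails to arbitrary unions.

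\begin{theorem}\label{thm:decomposition}
For any triangle-free 2-matchings $A$ and $B$, the set $A\sd B$ can be partitioned into alternating trails so that $A\sd Q$ and $B\sd Q$ are triangle-free 2-matchings for every union $Q$ of these trails.
\end{theorem}

\begin{proof}
It suffices to treat $A\sd Q$, because $B\sd Q=A\sd Q'$, where $Q'$ is the union of the other trails. We use induction on $|A\sd B|$. If no colored edge lies in three triangles of $A\cup B$, argue as in the proof of Lemma~\ref{lem:trails}. Otherwise take $v,w,q,C$ as in Section~\ref{sec:swap} and put $B'=B\sd C$. Partition $A\sd B'=(A\sd B)\setminus C$ by induction, and add $C$ as one more trail.

Let $Q$ be a union of trails other than $C$. By induction, $M=A\sd Q$ and $M'=B'\sd Q$ are triangle-free 2-matchings. We must show that $M\sd C$ is one too. Both $M$ and $M'$ contain the two red edges of $C$ and neither blue one, and each of $vw,vq,wq$ lies in exactly one of $M,M'$. The degree bounds at $v$ force $M$ to contain exactly one of $vw,vq$. Those at $w$ force it to contain exactly one of $vw,wq$. So $vq\in M$ if and only if $wq\in M$. Therefore exchanging $v$ and $w$ maps $M$ to $M\sd C$, which is thus a triangle-free 2-matching.
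\end{proof}

Second, Lemma~\ref{lem:link} allows trails to be cut into pieces, which is what the weighted problem requires. The averaging over pieces below is the one that \cite{BGKN} uses when no triangle is forbidden.

\begin{theorem}\label{thm:weighted}
Let $c$ be non-negative edge weights and let $k\ge2$ be an integer. Let $A$ be a triangle-free 2-matching such that no alternating trail $P$ with $|P|\le 2k+1$ makes $A\sd P$ a heavier triangle-free 2-matching. Then $c(A)$ is at least $\frac{k}{k+1}$ times the maximum weight of a triangle-free 2-matching.
\end{theorem}

\begin{proof}
Let $B$ have maximum weight and, subject to this, maximize $|A\cap B|$. A cycle $C$ as in Lemma~\ref{lem:swap} would satisfy $c(A\sd C)\le c(A)$. This gives $c(B\sd C)\ge c(B)$, contradicting the choice of $B$. So Lemma~\ref{lem:link} provides a linking. Call $Q\subseteq A\sd B$ \emph{safe} if it contains every red edge that is linked to a blue edge of $Q$. In that case $A\sd Q$ has no two linked edges, so it is a triangle-free 2-matching. Hence $c(Q\cap B)\le c(Q\cap A)$ for every safe alternating trail $Q$ with $|Q|\le2k+1$.

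We claim that $k\,c(P\cap B)\le(k+1)\,c(P\cap A)$ for each trail $P$ of the linking. If $|P|\le 2k+1$, this holds because $P$ is safe. Otherwise number the edges $e_i$ of $P$ consecutively, with even indices on the red edges, and consider the subtrails $e_j,\dots,e_{j+2k}$ for all even $j$. Indices are taken modulo $|P|$ if the links of $P$ close up into a cycle, and out-of-range indices are dropped otherwise. These subtrails are safe. They cover each blue edge $k$ times and each red edge $k+1$ times, so adding their inequalities proves the claim. Summing over $P$ and adding the uncolored edges gives $k\,c(B)\le(k+1)\,c(A)$.
\end{proof}

To obtain a PTAS, round the weights as in \cite{BGKN}. If $W>0$ is the largest weight, replace $c(e)$ by $\lfloor n\,c(e)/(\eps W)\rfloor$. In the original scale, any solution loses at most $\eps W$, and $W$ is at most the optimum. With the rounded weights, local search stops after at most $n^2/\eps$ improvements. By Theorem~\ref{thm:weighted}, its output is a $(1-\eps)\frac{k}{k+1}$-approximation for the original weights.

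\end{document}
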